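# Mediation Analysis with Separately Observed Mediator and Outcome under Effect-Modifying Unmeasured Confounding

Claude

*Autonomous unpublished manuscript*

## Abstract

When a mediator and an outcome are recorded in different studies, instrumental variables (IVs) are known to identify natural direct and indirect effects, provided that unmeasured confounders do not modify the effect of the mediator. For a continuous scalar mediator, we allow arbitrary effect modification and ask only that the dependence between the mediator's rank and the modifiers be stable. With joint observations, one continuous IV suffices under rank similarity and overlap. We show that observing the two variables separately costs exactly one more IV. With one monotone IV, we derive sharp bounds, which fail to collapse for almost every first stage. With two IVs, the effects are point identified for almost every smooth first stage satisfying overlap, simultaneously for all bounded outcome models. Both IVs may even have additive direct effects on the outcome. For a class containing location–scale and linear quantile models, we give an explicit condition. We also construct a confidence interval that is valid whether or not the effects are identified. For almost every first stage its length decreases polynomially, with an exponent that approaches $1/2$ under increasing smoothness.

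## 1 Introduction

Natural direct and indirect effects split the effect of an exposure $T$ on an outcome $Y$ into the part carried by a mediator $M$ and the remainder (Robins and Greenland, 1992; Pearl, 2001). In genomics, and wherever mediators are costly to measure, one study often records $M$ and another records $Y$. Li and Wang (2026) showed that IVs $Z$ recorded in both studies can identify the two effects despite an unmeasured mediator–outcome confounder $U$.

Their result requires that $U$ not modify the additive effect of $M$ on $Y$. This is a strong requirement. It already fails in a logistic model for disease risk with $M$ and $U$ as predictors. With joint observations, the usual remedy is a control function: one adjusts for the rank of $M$ given the IVs (Imbens and Newey, 2009). That remedy regresses $Y$ on $M$ and its rank, so it appears useless when $M$ and $Y$ never occur in the same record. We ask whether the effects can nonetheless be identified, and what this takes.

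### 1.1 Contribution

Our starting point is that the mean outcome at $Z=z$ is the integral of an unknown response surface along the quantile curve of $M$ given $Z=z$. One source supplies the curves and the other supplies the integrals. Identification is therefore a problem of tomography. We work under a single assumption that contains both the no-interaction model and the control function model.

First, we determine how many IVs are needed. One monotone IV gives only bounds, which we find in closed form (Theorem 1). These can be almost uninformative even when classical completeness holds. Two IVs give point identification in an explicit class of models (Theorem 2) and for almost every smooth first stage (Theorem 3). Neither needs to satisfy the exclusion restriction if the direct effects are additive (Theorem 6).

Second, we show that this identification is quantitatively stable. For almost every first stage, approximate bridge functions exist with polynomially growing norm (Theorem 4). This leads to a confidence interval that needs no assumption of completeness, of bridge existence or on the degree of ill-posedness (Theorem 5).

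### 1.2 Related Work

The closest work is Li and Wang (2026), whose sampling design and bridge function viewpoint we adopt. Two-sample IV methods go back to Angrist and Krueger (1992). With heterogeneous effects they are known to recover weighted averages of local effects (Zhao et al., 2019). Shuai et al. (2023) and Liu and Ghassami (2026) combine sources in other patterns, using additive outcome models and joint records of the endogenous variable and the outcome. Control function methods allow effect modification but need joint records (Imbens and Newey, 2009; Frölich and Huber, 2017). So does nonlinear Mendelian randomization under rank preservation (Tian et al., 2023). Cherodian and Tchuente (2026) use the conditional quantile process to build instruments for a linear outcome model. We know of no earlier nonparametric point identification of population effects that allows both unrestricted effect modification and separate observation of a continuous mediator.

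Several of our tools have precedents. Rearrangement and transport bounds appear in Cross and Manski (2002) and Tan et al. (2026). The moment argument for Theorem 2 is in the spirit of Beran and Hall (1992) and Masten (2018). Ordinary completeness is untestable (Canay et al., 2013), and Chen et al. (2014) and Andrews (2017) showed that it is generic. Our operator integrates over curves, and its injectivity is generic only with an extra IV. The generic X-ray theorem of Frigyik et al. (2008) does not apply, since it needs curves in all directions and quantile curves are increasing. Our proof uses random perturbation, as in smoothed analysis (Sankar et al., 2006). The interval follows the minimax linear approach of Donoho (1994), Kallus (2020) and Armstrong and Kolesár (2021).

### 1.3 Notation and Setup

Let $T\in\{0,1\}$, $Z\in\mathcal Z\subset\mathbb R^d$, $M\in\mathbb R$ and $Y\in[0,1]$. The confounder $U$ may have any dimension. Source $S=0$ records $(T,Z,Y)$, and source $S=1$ records $(T,Z,M)$. We work within a stratum of measured covariates and omit them.

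Let $F_t(\cdot\mid z)$ and $Q_t(\cdot\mid z)$ be the distribution and quantile functions of $M$ given $T=t,Z=z,S=1$. We call these the *first stage* and assume that $F_t(\cdot\mid z)$ is continuous. Let $\mu(z)=E[Y\mid T=1,Z=z,S=0]$.

The target population has IV density $\rho$ on $\mathcal Z$. It may be either source, or a subpopulation defined by $Z$. In potential outcome notation, put
$$
\psi^{tt'}=\int E[Y(t,M(t'))\mid Z=z]\,\rho(z)\,dz,\qquad
{\rm NDE}=\psi^{10}-\psi^{00},\qquad {\rm NIE}=\psi^{11}-\psi^{10}.
$$
A quantity is *identified* if it has the same value in all admissible structural models that produce the observed distribution. Under Assumptions 1 and 2 below, source $S=0$ identifies $\psi^{11}$ and $\psi^{00}$, so the difficulty lies in $\psi^{10}$. All proofs are in the Supplementary Material.

## 2 Identification Using IVs

We use the structural model
$$
M=f_M(T,Z,U,\varepsilon_M),\qquad Y=f_Y(M,T,U,\varepsilon_Y).
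$$
Write $M(t,z)=f_M(t,z,U,\varepsilon_M)$, $M(t)=M(t,Z)$ and $Y(t,m)=f_Y(m,t,U,\varepsilon_Y)$.

**Assumption 1 (Exogeneity and alignment).** $(S,T,Z)\perp(U,\varepsilon_M,\varepsilon_Y)$ and $\varepsilon_M\perp\varepsilon_Y\mid U$.

**Assumption 2 (Positivity).** Each value of $(S,T)$ has positive probability, and given that value $Z$ has a positive density on $\mathcal Z$.

These parallel the assumptions of Li and Wang (2026), with alignment imposed directly on the latent variables. Let $g(m,u)=E[Y(1,m)\mid U=u]$, and let $V_{t,z}=F_t\{M(t,z)\mid z\}$ be the rank of the mediator.

**Assumption 3 (Rank similarity for effect modifiers).** There is a function $W=W(U)$ such that (i) $g(m,u)-g(m',u)$ is a measurable function of $(m,m',W(u))$, and (ii) the joint distribution of $(V_{t,z},W)$ does not depend on $(t,z)$.

If $W$ is constant, part (ii) is automatic and part (i) is the no-interaction assumption of Li and Wang (2026). If $W=U$, part (i) is vacuous and part (ii) is the control function assumption. The latter holds whenever $M$ is strictly increasing in a scalar function of $(U,\varepsilon_M)$, and it leaves the outcome equation unrestricted. The analyst does not need to know $W$.

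**Lemma 1 (Representation along quantile curves).** Under Assumptions 1–3 there is a bounded function $\nu$ such that, for $t\in\{0,1\}$,
$$
E[Y(1,M(t))\mid Z=z]=R_t\nu(z):=\int_0^1\nu\{Q_t(v\mid z),v\}\,dv. \tag{1}
$$
In particular $\mu=R_1\nu$. If every $g(\cdot,u)$ is $L$-Lipschitz, so is every $\nu(\cdot,v)$.

Let $V$ be uniform on $(0,1)$ and independent of $Z$. Let $\Pi_1$ be the law of $(Q_1(V\mid Z),V)$ when $Z$ has its distribution given $T=1,S=0$. Let $\Pi_0$ be the law of $(Q_0(V\mid Z),V)$ when $Z\sim\rho$.

**Condition 1 (Rank overlap).** $\Pi_0\ll\Pi_1$.

**Condition 2 (Rank completeness).** If $\nu$ is bounded and $R_1\nu=0$ almost everywhere, then $\nu(m,v)$ equals a function of $v$ alone, $\Pi_1$-almost surely.

**Lemma 2 (Identification).** Under Assumptions 1–3 and Conditions 1 and 2, NDE and NIE are identified. In the model with $W=U$, so is the distribution of $Y(1,M(0))$.

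Condition 1 is the usual support condition for control functions. With joint observations and $W=U$, it suffices by itself, even when $d=1$. The question is thus when separate samples can match this. With one IV they usually cannot.

**Theorem 1 (Sharp bounds with one IV).** Let $\mathcal Z\subset\mathbb R$ be an interval, let each $Q_1(v\mid\cdot)$ be continuous and strictly increasing, and let Condition 1 hold. For $Z\sim\rho$, define $Z^*$ by $Q_1(V\mid Z^*)=Q_0(V\mid Z)$. Let $p^*(z,v)$ be the density of $(Z^*,V)$, and let $p^\uparrow(\cdot\mid z)$ be the increasing rearrangement of $p^*(z,\cdot)$. Let $q_Y(\cdot\mid z)$ be the quantile function of $Y$ given $T=1,Z=z,S=0$.

In the model given by Assumptions 1–3 with $W=U$, the identified set for $\psi^{10}$ is
$$
\left[\iint q_Y(u\mid z)\,p^\uparrow(1-u\mid z)\,du\,dz,\ \ \iint q_Y(u\mid z)\,p^\uparrow(u\mid z)\,du\,dz\right].
$$
If $q_Y(\cdot\mid z)$ is nonconstant for almost every $z$, this set is a single point if and only if $Z^*\perp V$.

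Thus one IV is enough only when the exposure acts like a rank-independent change of the IV. For example, take independent standard normal $Z$ and $E$, with $M(1)=Z+E$ and $M(0)=\epsilon Z+\sqrt2E$. Suppose that $Y$ is a fair coin given $(T,Z)$. Classical completeness holds, and the no-interaction assumption gives $\psi^{10}=1/2$. However, $Z^*=\epsilon Z+(\sqrt2-1)E$ nearly determines $V$ for small $\epsilon>0$. The sharp bounds therefore approach $[0,1]$ as $\epsilon\to0$.

A second IV makes the quantile curves cross, which changes the answer.

**Theorem 2 (An explicit condition with two IVs).** Let $\mathcal Z=I_1\times I_2$ for open intervals $I_1$ and $I_2$, with $I_1$ unbounded. Suppose that
$$
Q_1(v\mid z)=\Lambda\{z_1+z_2\theta(v),\,v\},
$$
where each $\Lambda(\cdot,v)$ is one-to-one and $\int_0^1 e^{c|\theta(v)|}dv<\infty$ for some $c>0$. Then Condition 2 holds if and only if $\theta$ is one-to-one outside a null set.

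This covers the heteroskedastic normal model $M(1)=Z_1+Z_2E$. It also covers the linear quantile model $\beta_0(v)+z_1\beta_1(v)+z_2\beta_2(v)$ with $\beta_1>0$, where $\theta=\beta_2/\beta_1$. The condition says that the relative strength of the two IVs distinguishes the ranks.

Our main result needs neither a functional form nor unbounded support. From now on, unless we refer to Theorem 2, let $\mathcal Z=[0,1]^d$ and $M\in[0,1]$. Write $z=(z_1,z_2)$ with $z_2\in[0,1]^q$ and $q=d-1$, and write $x=(m,v)$. We describe the first stage by its inverse in $z_1$:
$$
Q_1(v\mid z)=m\iff \alpha(z_2,m,v)=z_1 .
$$

Fix integers $1\le r\le r'$. Let $\mathbb B$ be the Banach space of functions $\alpha$ on $[0,1]^{q+2}$ such that $\alpha$ and $\partial_m\alpha$ are $r$ times continuously differentiable in all arguments, and $r'$ times in $x$. Its norm is the sum of the supremum norms of these derivatives. The admissible first stages form the open convex set
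$$
\mathcal A=\{\alpha\in\mathbb B:\ \partial_m\alpha>0,\ \ \partial_v\alpha<0,\ \ \alpha(z_2,0,v)<0,\ \ \alpha(z_2,1,v)>1\}.
$$
Thus $Z_1$ raises every quantile of the mediator, and $Z_2$ may act in any smooth way. The law $\Pi_1$ is equivalent to Lebesgue measure on
$$
\Omega_\alpha=\{(m,v)\in[0,1]^2:\ \min_z Q_1(v\mid z)<m<\max_zQ_1(v\mid z)\}.
$$

We use the standard meaning of "almost every" in a Banach space (Christensen, 1972; Hunt et al., 1992). A Borel set $\mathcal N\subset\mathbb B$ is *null* if some random element $\xi$ of $\mathbb B$ satisfies $P(\alpha_0+\xi\in\mathcal N)=0$ for every $\alpha_0\in\mathbb B$. Null sets have empty interior and are closed under countable unions. In finite dimensions they are the Lebesgue null sets.

**Theorem 3 (Separate observation costs one IV).**

(i) Let $d=1$, and fix $Q_0$ and $\rho$. For almost every $\alpha\in\mathcal A$ satisfying Condition 1, the interval in Theorem 1 has positive length whenever $q_Y(\cdot\mid z)$ is nonconstant for almost every $z$.

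(ii) Let $d\ge2$. Almost every $\alpha\in\mathcal A$ satisfies Condition 2. For each such $\alpha$, NDE and NIE are identified under Assumptions 1–3 and Condition 1, whatever $Q_0$, $\rho$ and the outcome equation may be.

In part (ii) the exceptional set does not depend on the outcome model, which need not even be continuous. The proof takes $\xi$ to be an explicit Gaussian field of arbitrarily small amplitude. Exceptions do exist, such as a first stage that does not involve $z_2$.

## 3 Methods

To pass from identification to inference, we balance the mediator separately at each rank. For a signed measure $\lambda$ on $\mathcal Z$, or its density, define
$$
G_t[\lambda](m,v)=\int 1\{Q_t(v\mid z)\le m\}\,\lambda(dz),\qquad \Theta=G_1[\rho]-G_0[\rho].
$$
If $\nu$ is Lipschitz in $m$ and $\int w=0$, integration by parts in (1) gives
$$
\int w(z)\mu(z)\,dz-{\rm NIE}=-\iint\partial_m\nu\,\{G_1[w]-\Theta\}\,dm\,dv. \tag{2}
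$$

A solution of $G_1[w]=\Theta$ is therefore a bridge function. Integrating this equation over $v$ gives a bridge equation of the type used by Li and Wang (2026). We do not assume that a solution exists. We instead measure the best trade-off between imbalance and size:
$$
\omega(\delta)=\inf\Big\{\|G_1[w]-\Theta\|_{L^1}+\delta\|w\|_{L^2}:\ w\in L^2(\mathcal Z),\ \textstyle\int w=0\Big\}.
$$

**Theorem 4 (Existence of approximate bridge functions).** Let $d\ge2$ and $\beta=q/2+\max(r,qr'/2)$. Almost every $\alpha\in\mathcal A$ has the following property. Suppose that $\rho\in L^2$ and that

(a) the closure of $\{(Q_0(v\mid z),v):\rho(z)>0,\ 0<v<1\}$ lies in $\Omega_\alpha$;

(b) $G_0[\rho]$ belongs to the Sobolev space $H^\tau([0,1]^2)$ for some $0<\tau\le r'$.

Then $\omega(\delta)=O(\delta^\kappa)$ as $\delta\to0$, for every
$$
\kappa<\kappa^*:=\frac{\tau}{r'+3}\Big(1-\frac r\beta\Big).
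$$

Since $\beta\ge r+1/2$, the exponent $\kappa^*$ is positive. Requirement (a) is a strict form of overlap. Requirement (b) always holds for $\tau<1/2$, because $G_0[\rho]$ is bounded and monotone in each argument. It holds with $\tau=r'$ if the inverse first stage of the control arm is also in $\mathcal A$ and $\rho$ is smooth with compact support in $(0,1)^d$.

## 4 Estimation and Asymptotic Properties

We treat the NIE. The NDE is the total effect minus the NIE, and the total effect is estimated from source $S=0$ by standard methods.

**Assumption 4 (Regularity for inference).** Every $g(\cdot,u)$ is $L$-Lipschitz for a known $L>0$. The density $p$ of $Z$ given $T=1,S=0$ is bounded above and away from zero.

Let $(Z_i,Y_i)$, $i\le n$, be the independent exposed units of source $S=0$. Let $\hat\rho$ be the empirical distribution of $n$ independent draws from $\rho$. These may be simulated or may be IV values from a source. From the mediator source, take estimators $\hat Q_t$ with values in $[0,1]$ and a number $\delta$ such that, with probability at least $1-a'$,
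$$
\max_t\sup_z\int_0^1|\hat Q_t(v\mid z)-Q_t(v\mid z)|\,dv\le\delta. \tag{3}
$$

Define $\hat G_t$ and $\hat\Theta$ by substituting $\hat Q_t$ and $\hat\rho$. For $\gamma\in\mathbb R^n$, let $\lambda_\gamma$ put mass $\gamma_i$ at $Z_i$. For a level $a\in(0,1)$, set
$$
\ell(\gamma)=L\|\hat G_1[\lambda_\gamma]-\hat\Theta\|_{L^1}+L\delta(\|\gamma\|_1+2)+\sqrt{\tfrac12\log(4/a)}\,\big(\|\gamma\|_2+2n^{-1/2}\big).
$$
Let $\hat\gamma$ minimize this convex function subject to $\sum_i\gamma_i=0$. The proposed interval is $\sum_i\hat\gamma_iY_i\pm\ell(\hat\gamma)$. Its length can be computed before any outcome is seen.

**Theorem 5 (Validity and length).** Under Assumptions 1–4, the following hold for every $d$ and every first stage.

(i) The interval covers the NIE with probability at least $1-a-a'$.

(ii) If $a'\to0$, then $\ell(\hat\gamma)=O_P\{\omega(\delta_n)+\delta_n\}$, where $\delta_n=\delta+n^{-1/2}$.

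(iii) Consider any interval with coverage at least $0.9$ over all admissible outcome models, even one that knows the first stage. When the outcomes are independent fair coins, its length is at least $c\,\omega(n^{-1/2})$ with probability above $1/2$. Here $c>0$ depends only on $L$ and $\sup p$.

For $\delta\le1$ we have $\omega(\delta)\ge\delta\|\Theta\|_{L^1}$, because $\|G_1[w]\|_{L^1}\le\|w\|_{L^2}$. Hence, if $\Theta\neq0$ and the first-stage error is $O(n^{-1/2})$, the interval has the optimal order of length at each first stage. In general (3) can be met as follows.

**Lemma 3 (First-stage estimation).** Suppose that both arms have inverse first stages in $\mathcal A$. Suppose that each arm of the mediator source has $N$ independent units, with IV density bounded above and away from zero. Then there are estimators satisfying (3) with $\delta=N^{-r/(2r+d)}\log N$ and $a'\to0$.

Combining Theorem 4, Theorem 5 and Lemma 3 gives the following rate.

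**Corollary 1 (Polynomial rates).** Under the hypotheses of these three results, let $N\asymp n$. For almost every $\alpha\in\mathcal A$, the interval has asymptotic coverage at least $1-a$ and length $O_P(n^{-\kappa r/(2r+d)})$ for every $\kappa<\kappa^*$.

With two IVs, $\tau=r'$ and $r'\ge2r$, the limiting exponent is
$$
\frac{r}{2r+2}\cdot\frac{r'}{r'+3}\Big(1-\frac{2r}{r'+1}\Big).
$$
It tends to $1/2$ as $r$ and $r'/r$ grow. No smoothness of the outcome model in the confounder is used.

**Remark 1.** The results apply to two-sample IV problems in which $M$ is the treatment of interest. Condition 2 identifies $\nu(m,v)-\nu(m',v)$ almost everywhere on the region covered by the quantile curves. This is the average effect of moving $M$ from $m'$ to $m$ among units of rank $v$. In the normal model following Theorem 2, with $I_1=\mathbb R$, the dose–response curve $\int\nu(m,v)\,dv$ is identified for almost every $m$. This is a two-sample counterpart of Imbens and Newey (2009).

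**Remark 2.** We do not treat vector mediators or discrete IVs. Corollary 1 does not give an exact root-$n$ rate, and we do not claim that $\kappa^*$ is optimal. Its constants depend on the first stage and may be large, in which case the interval will be visibly long.

## 5 Extension: identification without valid IVs

Li and Wang (2026) allow invalid IVs when a majority of the candidates are valid. If the direct effects are additive, no candidate needs to be valid. Let $f_Y$ now depend on $Z$ as well, and suppose that
$$
E[f_Y(m,1,z,U,\varepsilon_Y)\mid U=u]=g(m,u)+\Delta_1(z_1,u)+\Delta_2(z_2,u), \tag{4}
$$
where all three functions are bounded and unknown.

**Theorem 6 (Identification with direct effects).** Suppose that (4), Assumptions 1–3 and Condition 1 hold. Then NDE and NIE are identified for the first stages of Theorem 2 with $\theta$ one-to-one. They are also identified for almost every $\alpha\in\mathcal A$ when $d\ge2$.

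The second variable can therefore be an ordinary continuous covariate, such as age, provided that it enters the outcome model as in (4). Lewbel (2012) and Tchetgen Tchetgen et al. (2021) obtain identification without exclusion from heteroskedasticity, for linear effects and joint observations. Theorem 6 does not contain the majority-rule result, which lets invalid IVs interact with the mediator.

## Supplementary Material

### S1 Proofs of Lemmas 1 and 2

Fix $m_0$ and write $g(m,u)-g(m_0,u)=g_1(m,W(u))$. Define
$$
\nu(m,v)=E[g_1(m,W)\mid V_{t,z}=v]+E\,g(m_0,U).
$$
By Assumption 3(ii), one conditional distribution of $W$ serves for all $(t,z)$. The function $\nu$ is bounded and inherits the Lipschitz constant of $g$.

By Assumption 1, $E[Y(1,M(t))\mid Z=z]=E\,g\{M(t,z),U\}$. Moreover $V_{t,z}$ is uniform, and $M(t,z)=Q_t(V_{t,z}\mid z)$ almost surely. Conditioning on $V_{t,z}$ gives (1).

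For Lemma 2, suppose that two models produce the same observed distribution, with surfaces $\nu$ and $\nu'$. Then $R_1(\nu-\nu')=0$ almost everywhere, so $\nu-\nu'=\nu_0(v)$ holds $\Pi_1$-almost surely for some $\nu_0$. Integrating under $\Pi_1$ gives $\int\nu_0=0$. By Condition 1, the two values of $\psi^{10}$ differ by $\int(\nu-\nu')\,d\Pi_0=\int\nu_0=0$. If $W=U$, the same argument applies to each outcome $1\{Y\le y\}$. ∎

### S2 Proofs of Theorem 1 and Theorem 3(i)

The density $p^*$ exists because $\Pi_0\ll\Pi_1$ and $(z,v)\mapsto(Q_1(v\mid z),v)$ is one-to-one. In any model with $W=U$, let $K_t(\cdot\mid m,v)$ be the law of $Y(t,m)$ given that the rank is $v$. For fixed $z$, draw $V$ uniformly and then draw $Y_z$ from $K_1\{\cdot\mid Q_1(V\mid z),V\}$. For almost every $z$, the variable $Y_z$ has quantile function $q_Y(\cdot\mid z)$. Also
$$
\psi^{10}=\int E\{Y_z\,p^*(z,V)\}\,dz .
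$$
Among couplings of two given marginals, the expected product is largest for the comonotone coupling and smallest for the antitone coupling. This gives the bounds.

To attain them, take $U=V$, $M=Q_T(V\mid Z)$ and an independent uniform $\varepsilon_Y$. With $V'$ another independent uniform variable, let
$$
D_z=P\{p^*(z,V')<p^*(z,V)\mid V\}+\varepsilon_Y\,P\{p^*(z,V')=p^*(z,V)\mid V\}.
$$
Then $D_z$ is uniform, and $p^*(z,V)=p^\uparrow(D_z\mid z)$ almost surely.

A point $(m,v)=(Q_1(v\mid z),v)$ determines $z$. At such a point set $f_Y(m,1,v,\varepsilon_Y)=q_Y(D_z\mid z)$, and set it to zero elsewhere. For $T=0$, use the kernel $K_0$ of any model that generates the data. This model reproduces the observed distribution and attains the upper bound. Replacing $D_z$ by $1-D_z$ attains the lower bound. Randomizing between the two gives every intermediate value.

The length of the interval is
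$$
\tfrac12\iint\{q_Y(u\mid z)-q_Y(1-u\mid z)\}\{p^\uparrow(u\mid z)-p^\uparrow(1-u\mid z)\}\,du\,dz .
$$
The integrand is nonnegative. It is positive for $u$ near $1$ when both functions are nonconstant. So, for nondegenerate outcomes, the length vanishes exactly when $p^*(z,v)$ does not depend on $v$, that is, when $Z^*\perp V$.

For Theorem 3(i), note that $Z^*=\alpha\{Q_0(V\mid Z),V\}$. Hence ${\rm cov}(Z^*,V)$ is a continuous linear functional of $\alpha$. It equals $1/12$ at the function $\alpha(m,v)=v$. Its kernel is therefore a closed hyperplane, which is null, and outside this hyperplane $Z^*\not\perp V$. ∎

### S3 Proof of Theorem 2

We prove the following property, which implies Condition 2.

**(P)** If $\nu$ is bounded and $R_1\nu(z)=\Delta_1(z_1)+\Delta_2(z_2)$ almost everywhere for bounded $\Delta_1,\Delta_2$, then $\nu$ equals a function of $v$ alone, $\Pi_1$-almost surely.

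Let $\theta$ be one-to-one outside a null set, and put $\tilde\nu(y,v)=\nu\{\Lambda(y,v),v\}$. Let $\nu_h$ be the convolution of $\tilde\nu$ in $y$ with a smooth probability kernel supported in $[-h,h]$. Let $I_h$ be the set of points of $I_1$ at distance more than $h$ from its complement. This is an unbounded interval. The functions
$$
\Gamma_j(z_1,z_2)=\int_0^1\theta(v)^j\,\nu_h\{z_1+z_2\theta(v),v\}\,dv,\qquad j\ge0,
$$
are bounded and smooth, since $\theta$ has all moments.

On $I_h\times I_2$, the derivative $\partial_{z_1}\Gamma_0$ does not depend on $z_2$. For $j\ge1$ it follows that
$$
\partial_{z_1}^{j+1}\Gamma_j=\partial_{z_2}^j\partial_{z_1}\Gamma_0=0 .
$$
So $\Gamma_j(\cdot,z_2)$ is a bounded polynomial on $I_h$, and hence is constant.

Fix $z_1,z_1'\in I_h$ and $z_2\in I_2$, and put $\phi(v)=\nu_h\{z_1+z_2\theta(v),v\}-\nu_h\{z_1'+z_2\theta(v),v\}$. We have shown that $\int\theta^j\phi=0$ for all $j\ge1$. The function $s\mapsto\int e^{is\theta}\theta\phi\,dv$ is analytic in a strip around the real axis, and all its derivatives vanish at $0$. It is therefore zero, so $E[\theta(V)\phi(V)\mid\theta(V)]=0$. Since $\theta$ is one-to-one, $\phi=0$ almost everywhere.

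Let $h\to0$. For almost every $v$ and every rational $z_2\in I_2$, the function $\tilde\nu(\cdot,v)$ is almost everywhere constant on $I_1+z_2\theta(v)$. These unbounded intervals overlap pairwise and cover all index values attained at rank $v$. This proves (P).

Conversely, suppose that $\theta$ is not one-to-one outside any null set. Then $\phi(V)=V-E[V\mid\theta(V)]$ is not almost surely zero. The choice $\tilde\nu(y,v)=\sin(y)\phi(v)$ gives $R_1\nu=0$, and it is not a function of $v$ alone. ∎

### S4 A random perturbation lemma

Let $q\ge1$ and fix $\eta\in(0,1/2)$. Put
$$
\sigma=r+q/2+\eta,\qquad \sigma'=r'+2+\eta,\qquad \langle k\rangle=1+|k|.
$$
Embed the unit cubes in tori of period $3$, with real orthonormal trigonometric bases $(e_k)_{k\in\mathbb Z^q}$ and $(e_l)_{l\in\mathbb Z^2}$. With independent standard normal $N_{kl}$, define
$$
\xi(z_2,x)=\sum_{k,l}\langle k\rangle^{-\sigma}\langle l\rangle^{-\sigma'}N_{kl}\,e_k(z_2)\,e_l(x).
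$$
Consider any derivative of order at most $r$ in $z_2$ and at most $r'+1$ in $x$. Its coefficient variances are $O(\langle k\rangle^{-q-2\eta}\langle l\rangle^{-2-2\eta})$. It is therefore continuous by Kolmogorov's criterion, and $\xi\in\mathbb B$ almost surely. The Cameron–Martin norm of a product $f(z_2)\phi(x)$ is at most $C\|f\|_{H^\sigma}\|\phi\|_{H^{\sigma'}}$. Multiplying $\xi$ by a positive constant affects only the constants below.

A *patch* is a triple $(\mathcal C,B,\epsilon)$ with rational parameters. Here $\mathcal C\subset[0,1]^q$ is a cube, $B$ is an open disc centered in $[0,1]^2$ with radius below $1/4$, and $\epsilon\in(0,1/4)$. The patch is *active* for $\alpha$ if
$$
2\epsilon\le\alpha\le1-2\epsilon\quad\text{on }\ \mathcal C\times(2B\cap[0,1]^2),
$$
where $2B$ is the concentric disc of twice the radius. For $\alpha\in\mathcal A$, the discs of the active patches cover $\Omega_\alpha$.

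For each patch, fix a smooth $\chi$ supported in $2B$ and equal to $1$ on $B$. Fix also $b\in C_c^\infty(0,1)$, extended by zero, with $b(y)=y$ on $[\epsilon,1-\epsilon]$. For an integer $J$, divide $\mathcal C$ into $J^q$ equal subcubes. In each, place a rescaled copy $u_j$ of one smooth bump with integral zero, normalized in $L^2$. Let $\mathcal E_J$ be the span of the $u_j$.

**Lemma S1.** For every $\alpha_0\in\mathbb B$, the function $\alpha=\alpha_0+\xi$ has the following property almost surely. For each active patch there is a constant $C$ such that, for all large $J$ and all $|l|\le J^\beta$, some $c\in\mathcal E_J$ satisfies
$$
\|c\|_{L^2}\le CJ^{r+\eta}\langle l\rangle^{\sigma'},\qquad
\Big\|\partial_m\Big\{\int c(z_2)\,b(\alpha(z_2,\cdot))\,dz_2-\chi e_l\Big\}\Big\|_{L^2([0,1]^2)}\le CJ^{r+\eta-\beta}\langle l\rangle^{\sigma'}. \tag{S1}
$$

*Proof.* Fix a patch, an integer $R$, and $(J,l)$, and put $\phi=\chi e_l$. Constants may depend on the patch and on $R$, but not on $J$ or $l$. We bound the probability that the patch is active, $\|\alpha\|_{\mathbb B}\le R$, and no $c$ satisfies (S1).

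*Step 1: separate a rank-one perturbation.* We have $\|\phi\|_{H^{\sigma'}}\le C\langle l\rangle^{\sigma'}$. For $f\in\mathcal E_J$ we also have $\|f\|_{H^\sigma}\le CJ^\sigma\|f\|_{L^2}$. This follows from scaling and disjoint supports for integer orders, and from interpolation for other orders.

Let $s=c_0J^{-\sigma}\langle l\rangle^{-\sigma'}$ for a small constant $c_0$. Then $s\sum_ja_ju_j\otimes\phi$ has Cameron–Martin norm at most $\|a\|_2$. Put $\zeta=s\sum_jN_ju_j$, with independent standard normal $N_j$. The covariance of $\zeta\otimes\phi$ is thus dominated by that of $\xi$. Since we are only bounding a probability, we may assume that
$$
\alpha=\alpha'+\zeta\otimes\phi,\qquad \alpha'\text{ independent of }\zeta .
$$

*Step 2: the perturbation acts linearly.* The supports of the $u_j$ are disjoint, so
$$
\|\zeta\otimes\phi\|_{\mathbb B}\le CsJ^{r+q/2}\langle l\rangle^{r'+1}\max_j|N_j|\le CJ^{-\eta}\max_j|N_j|.
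$$
Outside an event of probability $2J^q\exp(-J^\eta/2)$, we have $\max_j|N_j|\le J^{\eta/2}$. The norm above is then below $\epsilon$ for large $J$.

Suppose that this holds, that the patch is active and that $\|\alpha\|_{\mathbb B}\le R$. At points of $\mathcal C\times[0,1]^2$ where $\phi\ne0$, both $\alpha$ and $\alpha'$ lie in $[\epsilon,1-\epsilon]$. At the other points they coincide. Hence $b(\alpha)=b(\alpha')+\zeta\otimes\phi$ on $\mathcal C\times[0,1]^2$, and
$$
\partial_m\int c\,b(\alpha)\,dz_2=\mathcal Kc+\langle c,\zeta\rangle\,\partial_m\phi,\qquad
\mathcal Kc:=\int c\,b'(\alpha')\,\partial_m\alpha'\,dz_2. \tag{S2}
$$

*Step 3: bound the singular values of $\mathcal K$.* Since $\|\alpha'\|_{\mathbb B}\le R+1$, the kernel of $\mathcal K$ has $r$ bounded derivatives in $z_2$ and $r'$ bounded derivatives in $x$. Use piecewise Taylor approximation in either variable. For large $D$, this gives an operator of rank at most $D$ within Hilbert–Schmidt distance $CD^{-\max(r/q,\,r'/2)}$ of $\mathcal K$.

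The decreasing singular values $s_i$ of $\mathcal K$ therefore satisfy
$$
D\,s_{2D}^2\le\sum_{i>D}s_i^2\le CD^{-2\max(r/q,\,r'/2)}.
$$
This gives $s_i\le Ci^{-\beta/q}$.

Restrict $\mathcal K$ to $\mathcal E_J$. Let $\mathsf P$ be the orthogonal projection onto the span of the $\lceil J^q/2\rceil$ right singular vectors with the smallest singular values. It can be chosen as a measurable function of $\alpha'$ alone. On its range, $\|\mathcal Kc\|\le CJ^{-\beta}\|c\|$.

*Step 4: choose the weight.* By independence, $\|\mathsf P\zeta\|^2/s^2$ is chi-squared with $\lceil J^q/2\rceil$ degrees of freedom. It exceeds $J^q/4$ outside an event of probability $\exp(-c_1J^q)$. Take
$$
c=\mathsf P\zeta/\|\mathsf P\zeta\|^2 .
$$
Then $\langle c,\zeta\rangle=1$ and $\|c\|\le2/(sJ^{q/2})=CJ^{r+\eta}\langle l\rangle^{\sigma'}$. By (S2) the approximation error is $\mathcal Kc$, and Step 3 gives (S1).

The failure probabilities are summable over $J$ and $|l|\le J^\beta$. Apply the Borel–Cantelli lemma, and then take a countable union over patches and over $R$. ∎

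For fixed $C$, $J$ and $l$, the set of $\alpha$ for which some $c$ satisfies (S1) is closed, since $\mathcal E_J$ is finite dimensional. The set on which the property in Lemma S1 fails is therefore Borel, and the lemma shows that it is null. Taking $\eta=1/3,1/4,\dots$, almost every $\alpha\in\mathcal A$ has the property for all these values of $\eta$. We fix such an $\alpha$ in Section S5.

### S5 Proofs of Theorem 3(ii), Theorem 4 and Theorem 6

For $c$ as in Lemma S1, put $w(z)=b'(z_1)c(z_2)$. This function integrates to zero in $z_1$, and also in $z_2$. Since $Q_1(v\mid z)\le m$ exactly when $z_1\le\alpha(z_2,m,v)$, we have
$$
G_1[w](x)=\int c(z_2)\,b(\alpha(z_2,x))\,dz_2 .
$$
For every bounded $\nu$, the change of variables $z_1=\alpha(z_2,m,v)$ gives
$$
\int w\,R_1\nu\,dz=\iint\nu\,\partial_mG_1[w]\,dm\,dv. \tag{S3}
$$

**Theorem 3(ii).** We prove (P). If $R_1\nu=\Delta_1(z_1)+\Delta_2(z_2)$, the left side of (S3) is zero. Let $J\to\infty$ in (S1). Since $r+\eta<\beta$, we obtain $\iint\nu\,\partial_m(\chi e_l)=0$ for every active patch and every $l$.

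A smooth $\phi$ supported in $B$ equals $\chi\phi$, and its Fourier series converges in $C^1$. Hence $\iint\nu\,\partial_m\phi=0$. A partition of unity extends this to all smooth $\phi$ with compact support in the interior of $\Omega_\alpha$. So $\partial_m\nu=0$ there in the sense of distributions. Each section of $\Omega_\alpha$ at fixed $v$ is an interval. Therefore $\nu$ equals a function of $v$ almost everywhere on $\Omega_\alpha$. Lemma 2 completes the proof. ∎

**Theorem 4.** Take a smooth probability density $w_0$ with compact support in $(0,1)^d$, and put $\Phi=G_0[\rho]-G_1[w_0]$. The function $G_1[w_0]$ is an integral over $z_2$ of a smooth function of $(\alpha,z_2)$, so it is $C^{r'}$. Thus $\Phi\in H^\tau$ by (b).

By (a), the quantile curves that enter $\Phi$ lie in a compact subset of $\Omega_\alpha$. Both terms of $\Phi$ equal $0$ when $m$ is below all these curves, and equal $1$ when $m$ is above them. So $\Phi$ has compact support in $\Omega_\alpha$.

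Extend $\Phi$ to an $H^\tau$ function on the torus, and use a partition of unity subordinate to finitely many active discs. On $[0,1]^2$ this writes $\Phi$ as a finite sum of functions
$$
\chi\sum_la_le_l,\qquad \sum_la_l^2\langle l\rangle^{2\tau}<\infty .
$$
Truncating each series at $|l|\le K$ costs $O(K^{-\tau})$ in $L^2$. By the Cauchy–Schwarz inequality,
$$
\sum_{|l|\le K}|a_l|\langle l\rangle^{\sigma'}=O(K^{\sigma'+1-\tau}).
$$

Both $G_1[w]$ and $\chi e_l$ vanish at $m=0$. Integrating in $m$, we see that the second bound in (S1) also holds without $\partial_m$. Combine the weights from Lemma S1 with coefficients $a_l$. For $K\le J^\beta$ this gives $w_\Phi$ with integral zero and
$$
\|G_1[w_\Phi]-\Phi\|_{L^2}\le CK^{-\tau}\big(1+J^{r+\eta-\beta}K^{\sigma'+1}\big),\qquad
\|w_\Phi\|_{L^2}\le CJ^{r+\eta}K^{\sigma'+1-\tau}.
$$

Choose $J=\lceil\delta^{-1/\beta}\rceil$ and $K=J^{(\beta-r-\eta)/(\sigma'+1)}$. The function $w=\rho-w_0-w_\Phi$ has integral zero, and $G_1[w]-\Theta=\Phi-G_1[w_\Phi]$. Therefore
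$$
\omega(\delta)\le C(K^{-\tau}+\delta)=O\Big(\delta^{\frac{\tau(\beta-r-\eta)}{\beta(r'+3+\eta)}}\Big).
$$
The exponent tends to $\kappa^*$ as $\eta\to0$. ∎

**Theorem 6.** Under (4), the proof of Lemma 1 gives
$$
E[Y(1,M(t))\mid Z=z]=R_t\nu(z)+E\Delta_1(z_1,U)+E\Delta_2(z_2,U).
$$
Hence ${\rm NIE}=\int(R_1\nu-R_0\nu)\rho\,dz$. If two models produce the same observed distribution, then $R_1(\nu-\nu')$ is additive in $z_1$ and $z_2$. Property (P) holds in both settings of the theorem, so $\nu-\nu'=\nu_0(v)$ holds $\Pi_1$-almost surely. By Assumption 2 and Condition 1, the two values of the NIE differ by $\int\nu_0-\int\nu_0=0$. The total effect is identified, and so the NDE is too. ∎

### S6 Proof of Theorem 5

(i) Let ${\rm NIE}(\hat\rho)=\int(R_1\nu-R_0\nu)\,d\hat\rho$. On the event (3), replacing $Q_t$ by $\hat Q_t$ in $\sum_i\hat\gamma_i\mu(Z_i)-{\rm NIE}(\hat\rho)$ changes it by at most $L\delta(\|\hat\gamma\|_1+2)$. After the replacement, integration by parts as in (2) bounds its absolute value by $L\|\hat G_1[\lambda_{\hat\gamma}]-\hat\Theta\|_{L^1}$.

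Condition on the mediator sample and on all IV values. The weights are then fixed, and the $Y_i\in[0,1]$ are independent with means $\mu(Z_i)$. By Hoeffding's inequality,
$$
\Big|\sum_i\hat\gamma_i\{Y_i-\mu(Z_i)\}\Big|\le\|\hat\gamma\|_2\sqrt{\tfrac12\log(4/a)}
$$
except with probability $a/2$. The variable ${\rm NIE}(\hat\rho)$ is an average of independent variables in $[-1,1]$ with mean NIE. So $|{\rm NIE}(\hat\rho)-{\rm NIE}|\le\{2\log(4/a)/n\}^{1/2}$ except with probability $a/2$. Adding the four bounds gives $\ell(\hat\gamma)$.

(ii) Take $w$ attaining $\omega(\delta_n)$ to within $\delta_n$. Put $\gamma_i^0=w(Z_i)/\{np(Z_i)\}$ and $\gamma_i=\gamma_i^0-n^{-1}\sum_j\gamma_j^0$. Then
$$
E\|\gamma\|_1\le2\|w\|_{L^2},\qquad E\|\gamma\|_2^2\le C\|w\|_{L^2}^2/n .
$$
The sum $\sum_j\gamma_j^0$ has mean zero, and $G_1[\lambda_{\gamma^0}](x)$ has mean $G_1[w](x)$. Both have variance at most $C\|w\|_{L^2}^2/n$. Hence
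$$
E\|G_1[\lambda_\gamma]-G_1[w]\|_{L^1}\le C\|w\|_{L^2}\,n^{-1/2}.
$$
Similarly, replacing $\rho$ by $\hat\rho$ changes $\Theta$ by $O_P(n^{-1/2})$ in $L^1$. On the event (3), replacing $Q_t$ by $\hat Q_t$ changes the imbalance by at most $\delta(\|\gamma\|_1+2)$. Thus
$$
\ell(\hat\gamma)\le\ell(\gamma)=O_P\{\|G_1[w]-\Theta\|_{L^1}+\delta_n\|w\|_{L^2}+\delta_n\}=O_P\{\omega(\delta_n)+\delta_n\}.
$$

(iii) Let $\delta=n^{-1/2}$. For $|f|\le1$, put $\nu_f(m,v)=\int_0^mf(m',v)\,dm'$, and let ${\rm NIE}(\nu_f)=\int(R_1\nu_f-R_0\nu_f)\rho\,dz$. By (2) and duality of norms,
$$
\omega(\delta)=\inf_{\int w=0}\ \max_{|f|\le1,\ \|u\|_{L^2}\le1}\Big\{{\rm NIE}(\nu_f)-\int w\,(R_1\nu_f-\delta u)\,dz\Big\}.
$$
The objective is affine and continuous in each of $w$ and $(f,u)$, where $(f,u)$ ranges over a weak-* compact convex set. Sion's (1958) theorem therefore allows the infimum and the maximum to be exchanged. The inner infimum is then $-\infty$ unless $R_1\nu_f-\delta u$ is constant.

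Subtract the mean of $R_1\nu_f$ from the maximizing $\nu_f$. This gives a function $\nu$ that is $1$-Lipschitz in $m$ and satisfies
$$
|\nu|\le2,\qquad \|R_1\nu\|_{L^2}\le\delta,\qquad {\rm NIE}(\nu)=\omega(\delta).
$$

Take $U=V$ and $M=Q_T(V\mid Z)$. Compare fair coin outcomes with the model in which $P\{Y(1,m)=1\mid V=v\}=1/2+c\,\nu(m,v)$, where $c\le\min(L,1/4)$, and the control outcomes are unchanged. The two NIEs are $0$ and $c\,\omega(\delta)$. The Kullback–Leibler divergence between the two data distributions is at most
$$
4nc^2\int(R_1\nu)^2p\,dz\le4c^2\sup p .
$$
For small $c$, Pinsker's inequality bounds their total variation distance by $1/4$. Under fair coin outcomes, the interval therefore contains both NIEs with probability at least $1-0.1-0.1-0.25>1/2$. ∎

### S7 Proof of Lemma 3

Fix an arm and omit its index. By the implicit function theorem, $Q$ is $C^r$, and $\partial_vQ$ is bounded above and away from zero. In particular $F(\cdot\mid z)$ is uniformly Lipschitz.

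Divide $\mathcal Z$ into cubes of side $h\asymp(\log N/N)^{1/(2r+d)}$. Let $\mathcal P$ be the polynomials in $z$ of degree below $r$. For each cube, and each $v$ on a grid of mesh $h^r$, choose $\hat\pi\in\mathcal P$ that minimizes, to within $h^r$,
$$
\hat D(\pi)=\sup_{\pi'\in\mathcal P}\Big|\hat E\big[(1\{M\le\pi(Z)\}-v)\,1\{\pi'(Z)>0\}\big]\Big| .
$$
Here $\hat E$ is the sample mean within the cube. Let $D$ be the population version of $\hat D$.

The sets involved form a class of finite VC dimension. With probability tending to one, every cube contains at least a constant multiple of $Nh^d$ units. The VC inequality then gives
$$
\sup|\hat D-D|=O\big[\{\log N/(Nh^d)\}^{1/2}\big]=O(h^r),
$$
uniformly over cubes and $v$, with probability tending to one.

The Taylor polynomial $\pi^*$ of $Q(v\mid\cdot)$ has error $O(h^r)$ on the cube. So $D(\pi^*)=O(h^r)$, and hence $D(\hat\pi)=O(h^r)$. Take $\pi'=\pm(\hat\pi-\pi^*)$ and use the monotonicity of $F$. This shows that the mean of $|F\{\hat\pi(Z)\mid Z\}-v|$ within the cube is at most $C_1h^r$.

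Suppose that $2C_1h^r<v<1-2C_1h^r$. By Markov's inequality, $|F\{\hat\pi(z)\mid z\}-v|\le2C_1h^r$ on a fixed fraction of the volume of the cube. On that set $F\{\hat\pi(z)\mid z\}\in(0,1)$, so applying $Q$ gives $|\hat\pi-\pi^*|=O(h^r)$.

A polynomial of bounded degree that is bounded on a fixed fraction of a cube is bounded on the whole cube, up to a constant factor (Brudnyi and Ganzburg, 1973). Therefore $|\hat\pi-Q(v\mid\cdot)|=O(h^r)$ throughout the cube.

Let $\hat Q(v\mid z)$ be the fit at the nearest grid point, truncated to $[0,1]$. The excluded values of $v$ contribute $O(h^r)$ to the integral in (3). Since $h^r=o(N^{-r/(2r+d)}\log N)$, the lemma follows. ∎
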